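\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
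\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TFT}{TFT}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\PSymp}{PreSymp}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Lagrangian extended TFTs are AKSZ theories]{Extended Field Theories Valued in Lagrangian Correspondences Are AKSZ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

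\begin{abstract}
We show that the AKSZ construction accounts for every extended topological field theory valued in symplectic derived stacks and Lagrangian correspondences. More precisely, the space of such theories with tangential structure $B$ is the space of families of symplectic stacks over $B$, with the form twisted by the orientation character. This holds for smooth and for topological manifolds of every dimension, over every field of characteristic zero, and as soon as the theory is extended to codimension two. In particular, every once-extended theory extends uniquely down to points. A non-extended $2$-dimensional theory shows that the hypothesis on codimension cannot be omitted. We do not use the Cobordism Hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fields of a $\sigma$-model are the maps from spacetime to a fixed target. If the target is symplectic and spacetime is closed and oriented, then integration over spacetime makes the space of fields symplectic too; this is the construction of Alexandrov--Kontsevich--Schwarz--Zaboronsky \cite{AKSZ}. Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV} carried it over to derived algebraic geometry, and Calaque \cite{Cal} showed that it takes bordisms to Lagrangian correspondences. The main theorem of Calaque--Haugseng--Scheimbauer \cite{CHS} makes it a fully extended topological field theory (TFT): an $s$-symplectic derived $S$-stack $X$ determines a symmetric monoidal functor
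\[ \Bord^{\mathrm{or}}_{0,n}\longrightarrow \Lag_n^{S,s},\qquad M\longmapsto \Map(M,X), \]
to the $(\infty,n)$-category of iterated Lagrangian correspondences.

Their construction integrates de Rham forms, so the manifolds must be smooth and the ground field must contain $\mathbb R$ \cite[\S5.1]{CHS}. What they deduce about other theories with the same target rests on the Cobordism Hypothesis \cite[\S5.6]{CHS}. In this paper we remove these restrictions and prove the converse of their theorem: once $X$ is allowed to vary in a family, there are no other extended theories valued in Lagrangian correspondences, even among those that are only partially extended.

\subsection{Families of Symplectic Stacks}

Fix a field $\K$ of characteristic zero and a derived stack $S$ over $\K$. We treat smooth and topological manifolds in parallel, and write $G(m)$ for $O(m)$ in the first case and for the group $\mathrm{Top}(m)$ of homeomorphisms of $\mathbb R^m$ in the second. A \emph{tangential structure} is a map of spaces $\xi\colon B\to BG(m)$. For $m=d+n$, the $(\infty,n)$-category $\Bord^\xi_{d,m}$ has closed $d$-manifolds with $\xi$-structure as its objects and $m$-dimensional bordisms as its $n$-morphisms.

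Let $\Art_S$ be the $\infty$-category of derived Artin $S$-stacks. For $Y\in\Art_S$, let $\cA(Y)$ be the complex of closed relative $2$-forms, so that $\Omega^\infty(\cA(Y)[s])$ is the space of $s$-shifted closed $2$-forms. Let $o$ be the orientation local system on $BG(m)$, with fibre $\K$.

\begin{definition}
A \emph{$\xi$-family of $s$-symplectic stacks} is a functor $X\colon B\to\Art_S$ together with a point
\[ \omega\in\Omega^\infty\lim_{b\in B}\bigl(o_b\otimes\cA(X_b)[s]\bigr) \]
that is non-degenerate at every $b\in B$. We write $\Symp_{S,s}(\xi)$ for the space of these.
\end{definition}

If $\xi$ is oriented, this is simply the space of maps from $B$ to the space of $s$-symplectic $S$-stacks. A manifold $M$ with $\xi$-structure comes with a map $M\to B$, and its stack of fields will be the stack of sections $\lim_M X$. For a constant family this is $\Map(M,X)$.

\subsection{Overview of Results}

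\begin{Thm}[see \S\ref{sec:nondeg}]\label{thmA}
Let $m=d+n$ with $d\geq 0$, and assume that $n\geq2$ or $m=n=1$. For smooth or topological manifolds, every tangential structure $\xi$ and every integer $s$, the AKSZ construction is an equivalence of spaces
\[ \Symp_{S,s}(\xi)\xrightarrow{\ \sim\ }\Fun^\otimes\bigl(\Bord^\xi_{d,m},\Lag_n^{S,s-d}\bigr). \]
The theory associated to $(X,\omega)$ takes a bordism $M$ to the stack $\lim_MX$.
\end{Thm}

The theories of \cite{CHS} are those given by constant families over $BSO(m)$ (Remark~\ref{rmk:compare}). They therefore exist over any field of characteristic zero and extend to topological manifolds. The equivalences for different $d$ are compatible, which gives:

\begin{Thm}[see \S\ref{sec:nondeg}]\label{thmB}
For $0\le d\leq m-2$, restriction is an equivalence
\[ \Fun^\otimes\bigl(\Bord^\xi_{0,m},\Lag_m^{S,s}\bigr)\xrightarrow{\ \sim\ }\Fun^\otimes\bigl(\Bord^\xi_{d,m},\Lag_{m-d}^{S,s-d}\bigr). \]
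\end{Thm}

The assumption on $n$ cannot be dropped:

\begin{Thm}[see \S\ref{sec:counter}]\label{thmC}
There is a symmetric monoidal functor $\Bord^{\mathrm{fr}}_{1,2}\to\Lag_1^{S,s-1}$ that is not an AKSZ theory, and so does not extend to points.
\end{Thm}

We do not decide whether such non-extended examples also exist in dimensions $m\geq3$.

The proof of Theorem~\ref{thmA} has three steps. In \S\ref{sec:spans} we show that a symmetric monoidal functor from any $(\infty,n)$-category with duals to iterated spans is determined by a presheaf on an $\infty$-category; for bordisms, this is the $\infty$-category of compact $m$-manifolds and embeddings. In \S\ref{sec:sigma} we deduce the analogue of Theorem~\ref{thmA} without forms:

\begin{Thm}[see \S\ref{sec:local}]\label{thmD}
Let $d,n,m,\xi$ be as in Theorem~\ref{thmA}, and let $\cC$ be an $\infty$-category with finite limits. Then
$\Fun^\otimes(\Bord^\xi_{d,m},\Span_n(\cC))\simeq\Map(B,\cC^\simeq)$.
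\end{Thm}

In \S\ref{sec:forms} we add the forms. The tangent complexes of a theory form a theory valued in spans of perfect modules, and this has a dual. A $p$-form with $p\geq1$ is then a natural transformation into the dual theory, and such transformations are themselves theories valued in spans, to which Theorem~\ref{thmD} applies. Closed $2$-forms are built from $p$-forms with $p\geq2$ by the Hodge filtration.

\begin{remark}[Related works]
For smooth manifolds, $d=0$ and $\K\supseteq\mathbb R$, Theorem~\ref{thmA} is the classification predicted by \cite[\S5.6]{CHS} together with the Cobordism Hypothesis, for which see Lurie \cite{Lur} and Grady--Pavlov \cite{GP}. Similarly, the smooth case of Theorem~\ref{thmD} with $d=0$ is deduced from the Cobordism Hypothesis in \cite[\S4.4]{CHS}. That hypothesis does not apply when $d>0$, nor to topological manifolds of dimension at least $4$ \cite[Remark 2.4.30]{Lur}. Partially extended \emph{invertible} theories were classified by Schommer-Pries \cite{SP}; unlike ours, they need not extend uniquely to points. Non-extended $2$-dimensional theories in spans are studied by Marx--Mehta \cite{MM}, and Tomi\'c \cite{Tom} has generalized the AKSZ construction in another direction, to Poisson targets.

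Our main categorical input is the unfolding theorem proposed in \cite[\S3.3]{Lur} and proved by Haugseng--Nikolaus \cite{HN} and by Heine \cite{Hei}. The handle induction in \S\ref{sec:local} follows Ayala--Francis \cite{AF}. The duality in \S\ref{sec:dual} is that of the hermitian $Q$-construction \cite{CDH}. The cohomology in \S\ref{sec:lifts} is close to the Quillen cohomology of Harpaz--Nuiten--Prasma \cite{HNP}, and Harpaz and Nuiten have announced an infinitesimal tangle hypothesis that is related in spirit to \S\ref{sec:int}.
\end{remark}

\begin{example}[Twisted AKSZ theories]
Take $S=\Spec\K$.
\begin{itemize}
\item Let $X=B\mathrm{SL}_2$ with its Killing form. The space of $2$-shifted closed $2$-forms on $X$ is discrete \cite[\S1.2]{PTVV}, so the universal cover of $B\Aut(X,\omega)$ is $K(\mathbb Z/2,2)$. Since $H^2(BSO(3);\mathbb Z/2)=\mathbb Z/2$, exactly two oriented $3$-dimensional theories take the point to $(X,\omega)$: classical Chern--Simons theory and its twist by $w_2$.
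\item The constant stack $K(\mathbb Z/2,3)$ has zero cotangent complex and so is symplectic. The Kirby--Siebenmann class defines a family of such stacks over $B\mathrm{STop}(4)$. Its theory agrees with the untwisted one on smooth manifolds, but takes the $E_8$-manifold to the empty stack. Extensions to topological manifolds are thus not unique.
\end{itemize}
\end{example}

\subsection{Notation}

We follow the conventions of \cite{CHS} for derived stacks and iterated Segal spaces, and enlarge the universe when necessary.
\begin{itemize}
\item $\cS$ is the $\infty$-category of spaces, and $\cS^\fin_{/B}$ is that of finite complexes with a map to $B$.
\item $\Fun^\otimes$ denotes a \emph{space} of symmetric monoidal functors, and $\Hom$ a mapping complex.
\item For a symmetric monoidal $n$-fold Segal space $\fB$, we write $\Omega\fB=\fB(\one,\one)$, and $\fB\langle k\rangle$ for the $k$-fold delooping. A symmetric monoidal $\infty$-category is \emph{rigid} if all its objects are dualizable.
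\item $\Sigma^j$ is the poset of intervals $(a,b)$ in $[j]$, ordered by reverse inclusion, and $\Lambda^j$ is the subposet where $b-a\leq1$. For a multi-index $\bj$ we take products. A functor on $\Sigma^\bj$ is \emph{cartesian} if it is right Kan extended from $\Lambda^\bj$.
\end{itemize}

\section{Field Theories Valued in Spans}\label{sec:spans}

This section is purely categorical. We describe functors to iterated spans as diagrams in \S\ref{sec:pieces}, and show that they are determined by a small part of the diagram, first for $n=1$ in \S\ref{sec:one} and then in general in \S\ref{sec:unfold}. Throughout, $\cC$ is an $\infty$-category with finite limits.

\subsection{Cells and Their Pieces}\label{sec:pieces}

\begin{definition}
Let $Q$ be the colimit-preserving functor from $N$-uple simplicial spaces to $\infty$-categories with $Q(\Delta^\bj)=\Sigma^\bj$. A \emph{cell} $\sigma\in\fX_\bj$ gives a functor $\Sigma^\bj\to Q(\fX)$, and we also write $\sigma$ for the image of the initial object. A functor $Q(\fX)\to\cC$ is \emph{cartesian} if its restriction along every cell is.
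\end{definition}

If $\fX$ is an $N$-fold Segal space, then cartesian functors $Q(\fX)\to\cC$ are the same as morphisms $\fX\to\Span_N(\cC)$, by the definition of the latter \cite{Hau18}.

For a symmetric monoidal $n$-fold Segal space $\fB$, put $Q_k\fB=Q(\fB\langle k\rangle)$. The identification $\fB\langle k+1\rangle_1=\fB\langle k\rangle$ gives a functor
\begin{equation}\label{eq:susp}
\Sigma^1\times Q_k\fB\longrightarrow Q_{k+1}\fB
\end{equation}
that is constant at the base point on the two ends of $\Sigma^1$. At the apex it gives a functor $Q_k\fB\to Q_{k+1}\fB$, and we set $Q_\infty\fB=\colim_kQ_k\fB$.

\begin{definition}
Let $\TFT(\fB;\cC)\subseteq\Fun(Q_\infty\fB,\cC)$ be the full subcategory of functors that are cartesian on each $Q_k\fB$ and take the base point to a terminal object.
\end{definition}

The symmetric monoidal structure on $\Span_n(\cC)$ is defined by the deloopings $\Span_{n+k}(\cC)$, so
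\[ \TFT(\fB;\cC)^\simeq\simeq\Fun^\otimes(\fB,\Span_n(\cC)). \]
This structure agrees with the one induced by the product of $\cC$. Indeed, $\infty$-categories with finite limits form a semiadditive $\infty$-category, on which a product-preserving functor lifts uniquely to commutative monoids \cite[\S2]{GGN}. Note also that $\TFT(\fB;\Fun(K,\cC))\simeq\Fun(K,\TFT(\fB;\cC))$, so that $\TFT(\fB;\cC)$ depends only on the completion of $\fB$.

\begin{construction}\label{con:elements}
For $F\in\TFT(\fB;\cS)$, let $\fB^F$ be the symmetric monoidal $n$-fold Segal space whose cells are the cells $\sigma$ of $\fB$ equipped with a point of $F(\sigma)$; its deloopings are defined in the same way. Then $Q_k(\fB^F)\to Q_k\fB$ is the left fibration classified by $F$. To see this, observe that $Q(\fX)^\op$ is the localization of the $\infty$-category of cells of $\fX$ at the active maps: this holds for $\Delta^\bj$ by the active--inert factorization, and both sides preserve colimits. Now use that localizations are stable under pullback along left fibrations. Since fibres commute with limits, it follows that
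\begin{equation}\label{eq:slice}
\TFT(\fB^F;\cS)\simeq\TFT(\fB;\cS)_{/F}.
\end{equation}
\end{construction}

Let $\cM(\fB)$ be the undercategory $(\Omega^{n-1}\fB)_{\one/}$. A theory $Z$ restricts to a presheaf on $\cM(\fB)$, which takes $f\colon\one\to x$ to the apex of the span $Z(f)$. Following \cite{HN}, we call $\fB$ \emph{left rigid} if the objects of $\Omega^i\fB$ have duals for $i\leq n-1$, and the morphisms out of the unit of $\Omega^i\fB$ have left adjoints for $i\leq n-2$.

\begin{theorem}\label{thm:ff}
If $\fB$ is a left rigid symmetric monoidal $(\infty,n)$-category with $n\geq1$, then the restriction functor
$\TFT(\fB;\cC)\to\Fun(\cM(\fB)^\op,\cC)$
is fully faithful.
\end{theorem}

\begin{remark}\label{rmk:cores}
It is enough to find, for all $\cC$, full subcategories $\mathcal T(\cC)\subseteq\Fun(\cM(\fB)^\op,\cC)$ such that $\mathcal T(\cC^{[1]})=\mathcal T(\cC)^{[1]}$ and restriction identifies $\TFT(\fB;\cC)^\simeq$ with $\mathcal T(\cC)^\simeq$. For then $\TFT(\fB;\cC)\to\mathcal T(\cC)$ is an equivalence on spaces of objects and of arrows.
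\end{remark}

\subsection{The 1-Categorical Case}\label{sec:one}

\begin{proposition}\label{prop:one}
Theorem~\ref{thm:ff} holds for a rigid symmetric monoidal $\infty$-category $\cR$.
\end{proposition}

We use two standard facts about a morphism $L\colon\mathcal P\to\mathcal P'$ of presentably symmetric monoidal $\infty$-categories. If its right adjoint $L^R$ is conservative, preserves colimits and satisfies the projection formula, then $\mathcal P'\simeq\Mod_{L^R\one}(\mathcal P)$; see \cite[Proposition 5.29]{MNN}, whose proof does not use stability. And for a commutative algebra $A$ in $\mathcal P$, extensions of $L$ to $\Mod_A(\mathcal P)$ correspond to algebra maps $LA\to\one$ \cite[\S4.8.5]{HA}.

\begin{proof}
Write $\cM=\cR_{\one/}$, and let $q\colon\Tw\to\cR^\op\times\cR$ be the left fibration for the mapping space functor, so that $Q(\cR)=\Tw^\op$. Edgewise subdivision of simplicial spaces preserves products, as does its right adjoint. Hence symmetric monoidal functors $\cR\to\Span_1(\cC)$ correspond to those symmetric monoidal functors $\Tw^\op\to\cC^\times$ that are cartesian.

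Since $\cR$ is rigid, the functor $t(x,y)=x^\vee\otimes y$ fits in a pullback square of symmetric monoidal $\infty$-categories
\[\begin{tikzcd}
\Tw\arrow{r}{\rho}\arrow{d}[swap]{q}&\cM\arrow{d}{q'}\\
\cR^\op\times\cR\arrow{r}{t}&\cR,
\end{tikzcd}\]
and the inclusion $\cM\to\Tw$ is a section of $\rho$. Apply $\Fun(-,\cS)$, with Day convolution and left Kan extension. The right adjoint $\rho^*$ preserves colimits, and is conservative because $\rho$ has a section.

The projection map $t^*M\otimes N\to t^*(M\otimes t_!N)$ is an equivalence, since both sides preserve colimits in $N$ and the corepresentable functors are dualizable. The functor $q_!$ is symmetric monoidal and conservative, and $q_!\rho^*\simeq t^*q'_!$ as $q'$ is a left fibration. It therefore carries the projection map for $\rho$ to that for $t$, and so $\rho$ satisfies the projection formula too.

The unit of $\cM$ is initial, so the unit of $\Fun(\cM,\cS)$ is the terminal functor $*$. We conclude that
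\[ \Fun(\cM,\cS)\simeq\Mod_{*}\bigl(\Fun(\Tw,\cS)\bigr). \]
In presheaves on $\cC$ with the cartesian product, every commutative algebra has a unique map to the unit. Hence every symmetric monoidal functor from $\Tw^\op$ to these presheaves factors uniquely through $\rho^\op$. The same holds for functors to $\cC^\times$, since $\rho$ is essentially surjective.

Finally, as the unit of $\cM$ is initial, a symmetric monoidal functor $\cM^\op\to\cC^\times$ is just a functor $F$ with the property that $F(\one)$ is terminal and $F(f\otimes g)\to F(f)\times F(g)$ is always an equivalence \cite[Proposition 2.4.3.9]{HA}. So $\TFT(\cR;\cC)^\simeq$ is the space of such $F$ for which $F\rho^\op$ is cartesian, and Remark~\ref{rmk:cores} applies.
\end{proof}

\subsection{Unfolding}\label{sec:unfold}

A \emph{categorical chain complex} of length $n-1$ consists of symmetric monoidal functors $\partial_k\colon\cE_k\to\cZ_{k-1}$ between rigid $\infty$-categories, for $1\leq k\leq n-1$, such that $\partial_k$ is a cocartesian fibration with fibre $\cZ_k$ over the unit. A morphism of chain complexes is a compatible family of symmetric monoidal functors that preserve cocartesian morphisms.

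\begin{theorem}[{Haugseng--Nikolaus \cite[first main theorem and \S5.4]{HN}}]\label{thm:HN}
There is a fully faithful functor from left rigid symmetric monoidal $(\infty,n)$-categories to categorical chain complexes of length $n-1$. For $\fB$, the term $\cZ_k$ is the underlying $\infty$-category of $\Omega^k\fB$, and $\partial_{k+1}$ classifies the underlying $\infty$-categories of $(\Omega^k\fB)(\one,-)$. For $\fB=\Span_n(\cC)$, each $\partial_k$ is the functor $\Span_1(\cC^{[1]})\to\Span_1(\cC)$ that takes an arrow to its target.
\end{theorem}

Consider one stage $\partial\colon\cE\to\cZ$ of a chain complex, with fibre $\cF$ over the unit. Let $\mathcal N(\partial;\cC)$ be the $\infty$-category of triples
\[ U\in\TFT(\cE;\cC),\qquad Z\in\TFT(\cZ;\cC),\qquad \gamma\colon U\to\partial^*Z \]
such that, for every cocartesian morphism $\kappa\colon e\to e'$, both maps
\begin{equation}\label{eq:cocart}
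U(e)\times_{Z(\partial e)}Z(\partial\kappa)\longleftarrow U(\kappa)\longrightarrow U(e')
\end{equation}
are equivalences. Pushforward along a span $Y\leftarrow P\to Y'$ takes $A\to Y$ to $A\times_YP\to Y'$, so the core of $\mathcal N(\partial;\cC)$ is the space of morphisms from $\partial$ to $\Span_1(\cC^{[1]})\to\Span_1(\cC)$.

\begin{lemma}\label{lem:stage}
The functor $\mathcal N(\partial;\cC)\to\TFT(\cF;\cC)$ that restricts $U$ to $\cF$ is fully faithful.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:one} we may regard $U$ and $Z$ as presheaves on $\cE_{\one/}$ and $\cZ_{\one/}$. The functor $\partial\colon\cE_{\one/}\to\cZ_{\one/}$ has a left adjoint $c$, given by cocartesian lifts, so $\gamma$ amounts to a map $c^*U\to Z$. This is an equivalence, by the first map of \eqref{eq:cocart} with $e=\one$. Hence $(U,Z,\gamma)\mapsto U$ is fully faithful.

Duality identifies $\partial$ with $\partial^\op$. Thus $\partial$ is also a cartesian fibration, whose cartesian morphisms are the duals of the cocartesian ones. Every $f\colon\one\to e$ therefore factors as
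\[ \one\xrightarrow{\,rf\,}e_0\xrightarrow{\,\lambda\,}e \]
with $rf$ in $\cF$ and $\lambda$ cartesian. This defines a right adjoint $r$ to the inclusion $\cF_{\one/}\to\cE_{\one/}$, which is fully faithful as the fibre over an initial object.

The dual of a span is the reversed span. So the second map of \eqref{eq:cocart}, for $\kappa=\lambda^\vee$, shows that $U(\lambda)\to U(e_0)$ is an equivalence. Hence so is
\[ U(f)\simeq U(rf)\times_{U(e_0)}U(\lambda)\longrightarrow U(rf). \]
In other words $U$ is pulled back along $r$, and on such presheaves restriction to $\cF_{\one/}$ is an equivalence. We conclude by Proposition~\ref{prop:one} for $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
We may assume $n\geq2$. By Theorem~\ref{thm:HN}, the space $\TFT(\fB;\cC)^\simeq$ is the core of
\[ \mathcal T(\cC)=\mathcal N(\partial_1;\cC)\times_{\TFT(\cZ_1;\cC)}\cdots\times_{\TFT(\cZ_{n-2};\cC)}\mathcal N(\partial_{n-1};\cC). \]
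Fully faithful functors are stable under base change, so by Lemma~\ref{lem:stage} this is a full subcategory of $\TFT(\cZ_{n-1};\cC)$. By Proposition~\ref{prop:one} it is then a full subcategory of $\Fun(\cM(\fB)^\op,\cC)$, and Remark~\ref{rmk:cores} applies.
\end{proof}

\section{From Field Theories to \texorpdfstring{$\sigma$}{sigma}-Models}\label{sec:sigma}

We now specialize to bordisms. In \S\ref{sec:bord} we fix a model that covers topological manifolds and record the few properties we need, and in \S\ref{sec:local} we prove Theorem~\ref{thmD}. We abbreviate $G=G(m)$.

\subsection{Higher Categories of Smooth and Topological Bordisms}\label{sec:bord}

\begin{construction}
For $\bj=(j_1,\dots,j_m)$, a \emph{$\bj$-grid} is a compact manifold with corners $W$, of dimension $\#\{i:j_i>0\}$, with the following data. For each $i$ with $j_i>0$, it is divided into $j_i$ consecutive slabs by disjoint walls $H^i_0,\dots,H^i_{j_i}$, and the outer walls make up $\partial W$. The walls carry commuting germs of collars, two-sided for inner walls. Near an intersection of walls, these identify $W$ with the product of that intersection and a box. All parts may be empty.

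Let $\mathrm{BORD}_\bj$ be the classifying space of the simplicial groupoid of $\bj$-grids. Forgetting inner walls, discarding outer slabs and passing to walls make this an $m$-uple semisimplicial space. Grids glue along walls, and an isotopy of a wall extends over its collar, so restriction to a wall is a fibration of simplicial groupoids and the Segal conditions hold. Cylinders are quasi-units in each direction.

Quasi-unital category objects, and maps preserving quasi-units, extend uniquely to unital ones \cite{Hau21}. We thus get an $m$-uple Segal space, symmetric monoidal under disjoint union. Let $\Bord_{0,m}$ be its underlying $m$-fold Segal space, and put $\Bord_{d,m}=\Omega^d\Bord_{0,m}$.
\end{construction}

\begin{proposition}\label{prop:bord}\
\begin{enumerate}[(i)]
\item The mapping spaces of $\Bord_{m-1,m}$ are $\coprod_KB\Aut_\partial(K)$, where $K$ runs over the isomorphism classes of bordisms and $\Aut_\partial(K)$ consists of the automorphisms fixing a neighbourhood of $\partial K$.
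\item $\Bord_{0,m}$ has duals. The left and right adjoints of a bordism $u$ are its mirror image, with unit and counit given by $u\times[0,1]$.
\item There is a theory $|{-}|\in\TFT(\Bord_{0,m};(\cS^\fin_{/BG})^\op)$ that takes a cell to its homotopy type, equipped with its tangent bundle stabilized to rank $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is immediate. Part (ii) is the usual construction \cite[Example 2.3.23]{Lur}: one moves the corners of $u\times[0,1]$, and the composites in the triangle identities are again cylinders. It uses only collars, and so applies to topological manifolds.

For (iii), add to the tangent (micro)bundle of a $\bj$-grid one trivial line for each $i$ with $j_i=0$. The collars make the inclusions of walls and slabs into strictly compatible bundle maps. Microbundles are classified by $B\mathrm{Top}(m)$ \cite{Kis}, and compact manifolds have finite homotopy types \cite{KS}. Gluing along collared walls is a homotopy pushout, cylinders give identity cospans, and disjoint unions give coproducts.
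\end{proof}

In the smooth case one can equally use the model of \cite{CS}, for which (iii) is the cutting functor of \cite[\S4.3]{CHS} with the Gauss maps recorded.

\begin{definition}
For $\xi\colon B\to BG$, let $\Bord^\xi_{d,m}$ be the result of applying Construction~\ref{con:elements} to $\Map_{/BG}(|{-}|,B)$. On it, $|{-}|$ lifts to $\cS^\fin_{/B}$. For $X\colon B\to\cC$ and $K\in\cS^\fin_{/B}$, put $Z_X(K)=\lim_KX$. This takes finite colimits to limits, so its composite with $|{-}|$ is a theory, which we also denote by $Z_X$.
\end{definition}

\subsection{Locality}\label{sec:local}

Theorem~\ref{thmD} is obtained by taking cores in the following result.

\begin{theorem}\label{thm:local}
If $d=0$ or $d\leq m-2$, then $X\mapsto Z_X$ is an equivalence of $\infty$-categories
\[ \Fun(B,\cC)\xrightarrow{\ \sim\ }\TFT(\Bord^\xi_{d,m};\cC). \]
\end{theorem}

The proof needs two lemmas. Write $\cM=(\Bord_{m-1,m})_{\emptyset/}$. Its objects are compact $m$-manifolds, among them the disc $D$.

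\begin{lemma}\label{lem:disc}
For $W\in\cM$, the map $\Map_\cM(D,W)\to\Map_{/BG}(|D|,|W|)$ is an equivalence.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bord}(i), the source is the fibre at $W$ of the map $\coprod_KB\Aut_\partial(K)\to\coprod_{W'}B\Aut_\partial(W')$ that glues $D$ to a bordism $K$ from $S^{m-1}$ to $\partial W$. By isotopy extension, this is the space of collared embeddings of $D$ in the interior of $W$. Taking the derivative, or the germ, at the centre identifies it with the frame bundle of $W$, which is the target. In the topological case these two steps use \cite{EK} and \cite{Kis}, both valid in all dimensions.
\end{proof}

\begin{lemma}\label{lem:mate}
Let $\alpha\colon u\Rightarrow v$ be a $2$-morphism in $\Span_2(\cC)$, and let $\alpha^\flat\colon\id\Rightarrow u^Rv$ be its mate for some adjunction $u\dashv u^R$. Then $\alpha$ and $\alpha^\flat$ have equivalent apexes.
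\end{lemma}

\begin{proof}
Write $u=(Y\leftarrow U\to Y')$. As adjunctions are unique, we may assume that $u^R$ is the reversed span and that the unit is $Y\leftarrow U\to U\times_{Y'}U$ \cite{Hau18}. If $\alpha$ has apex $A$, then $\alpha^\flat$ has apex $U\times_{U\times_{Y'}U}(A\times_{Y'}U)\simeq A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $\cC=\cS$ implies the case of presheaves on any $\cC$. It therefore implies the general case, because $X$ takes representable values if and only if $Z_X$ does. By \eqref{eq:slice} and the equivalence $\Fun(B,\cS)\simeq(\cS_{/BG})_{/B}$, we may also assume $B=BG$.

By Lemma~\ref{lem:disc}, the full subcategory of $\cM$ on $D$ gives an embedding $i\colon BG\to\cM$, and $Z_X|_\cM$ is the right Kan extension $i_*X$. Theorem~\ref{thm:ff} now shows that $X\mapsto Z_X$ is fully faithful.

Let $Z$ be any theory and put $X=i^*(Z|_\cM)$. By Theorem~\ref{thm:ff} again, the unit $Z|_\cM\to i_*X$ extends to a morphism of theories $\eta\colon Z\to Z_X$, and it suffices to show that $\eta_W$ is an equivalence for all $W\in\cM$. Call $W$ \emph{good} if this holds. The disc is good, and so are finite disjoint unions of good manifolds.

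View $\eta$ as a functor $\Bord_{m-2,m}\to\Span_2(\cS^{[1]})$; for $m=1$, read $\Bord_{0,1}\langle1\rangle$ for the source. Let $\alpha$ be a $2$-morphism between bordisms out of $\emptyset$. By Proposition~\ref{prop:bord}(ii), its mate $\alpha^\flat\in\cM$ is the manifold $\alpha$ with its corners rounded. By Lemma~\ref{lem:mate}, the map $\eta_\alpha$ is an equivalence if and only if this manifold is good.

Suppose $W=W_1\cup_VW_2$, where $V$ is a bicollared hypersurface that may have boundary in $\partial W$. Then $W_1$ and $W_2$ are composable $2$-morphisms between bordisms from $\emptyset$ to $\partial V$, with composite $W$. As $Z$ and $Z_X$ are cartesian, we obtain:
\begin{equation}\label{eq:glue}
\text{if $W_1$, $W_2$ and $V\times[0,1]$ are good, then so is $W$.}
\end{equation}
Splitting $S^j$ into hemispheres, we see by induction on $j$ that $S^j\times D^{m-j}$ is good. Attaching a $j$-handle is the case $V=S^{j-1}\times D^{m-j}$ of \eqref{eq:glue}, so every manifold with a handle decomposition is good. This covers all compact manifolds except the non-smoothable topological $4$-manifolds \cite[Theorem 9.2]{FQ}.

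Let $W$ be a connected topological $4$-manifold, and choose a collared disc $D$ in its interior, with centre $p$. By Quinn's theorem, $W\smallsetminus\{p\}$ is smoothable \cite[Theorem 8.2]{FQ}. A regular level of a proper smooth function on it bounds a compact neighbourhood $P$ of $p$ in the interior of $D$. The closure $K$ of $W\smallsetminus P$ is smooth, so $K$ and $\partial P\times[0,1]$ are good. Since $Z(W)\simeq Z(P)\times_{Z(\partial P)}Z(K)$, and likewise for $Z_X$, the outer rectangle in
\[\begin{tikzcd}
Z(W)\arrow{r}\arrow{d}{\eta_W}&Z(D)\arrow{r}\arrow{d}{\sim}&Z(P)\arrow{d}{\eta_P}\\
Z_X(W)\arrow{r}&Z_X(D)\arrow{r}&Z_X(P)
\end{tikzcd}\]
is cartesian. Each fibre of $\eta_W$ thus maps to a fibre of $\eta_P$ by an equivalence that factors through a contractible space. So the fibres of $\eta_W$ are contractible, and $W$ is good.
\end{proof}

\section{Differential Forms on Field Theories}\label{sec:forms}

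It remains to classify the Lagrangian structures on $Z_X$. In \S\ref{sec:lifts} we express presymplectic structures as a cohomology of the bordism category. We compute it in \S\ref{sec:int}, using a duality set up in \S\ref{sec:dual}, and we treat non-degeneracy in \S\ref{sec:nondeg}.

\subsection{Presymplectic Lifts}\label{sec:lifts}

\begin{definition}
Let $E\colon(Q_\infty\fB)^\op\to\Mod_\K$ be a functor that vanishes at the base point. The limit of $0\to E\leftarrow0$ is $E[-1]$, so restriction along \eqref{eq:susp} gives the transition maps of a tower. We set
\[ H(\fB;E)=\lim_k\Bigl(\lim_{(Q_k\fB)^\op}E\Bigr)[k]. \]
\end{definition}

\begin{lemma}\label{lem:lifts}
For $Z\in\TFT(\fB;\Art_S)$, the space of lifts of $Z$ to a symmetric monoidal functor $\fB\to\Span_n(\PSymp_{S,s})$ is $\Omega^\infty(H(\fB;\cA Z)[s])$, naturally in $\fB$ and $Z$.
\end{lemma}

\begin{proof}
By \cite[\S2.10]{CHS}, such a functor is a compatible sequence of pointed morphisms $\fB\langle k\rangle\to\Span_{n+k}(\PSymp_{S,s+k})$. The functor $\PSymp_{S,s+k}\to\Art_S$ is the right fibration for $\Omega^\infty(\cA[s+k])$. It creates pullbacks, and $\cA(S)=0$. The pointed cartesian lifts of $Z|_{Q_k\fB}$ therefore form the space $\Omega^\infty\lim_{(Q_k\fB)^\op}\cA Z[s+k]$. The equivalences relating consecutive $k$ come from $\cA[s+k]\simeq0\times_{\cA[s+k+1]}0$, so they induce the transition maps above.
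\end{proof}

\subsection{Duality for Linear Theories}\label{sec:dual}

Let $R$ be a commutative $\K$-algebra, possibly derived, and write $(-)^\vee=\Hom_R(-,R)$. Tensor products and duals of diagrams are taken objectwise.

\begin{proposition}\label{prop:dual}
For $T\in\TFT(\fB;\Perf_R)$ there is a theory $T^*\in\TFT(\fB;\Perf_R)$ such that:
\begin{enumerate}[(i)]
\item $H(\fB;(V\otimes T)^\vee)\simeq\Hom(V,T^*)$, naturally in the functor $V\colon Q_\infty\fB\to\Mod_R$;
\item $T^*(\sigma)\simeq\lim_{a\in\Sigma^{\bj,\op}}T(a)^\vee$ for every cell $\sigma\in\fB_\bj$;
\item $T^*$ and these equivalences are compatible with restriction along symmetric monoidal functors $\fB'\to\fB$.
\end{enumerate}
\end{proposition}

We start with a single cell. For $T\colon\Sigma^\bj\to\Perf_R$, the internal Hom from $T$ to the constant functor $R$ in $\Fun(\Sigma^\bj,\Mod_R)$ is
\begin{equation}\label{eq:D}
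(\mathbb DT)(a)=\Bigl(\colim_{\Sigma^\bj_{a/}}T\Bigr)^\vee.
\end{equation}

\begin{lemma}\label{lem:D}
If $T$ is cartesian, then so is $\mathbb DT$, and $\phi^*\mathbb DT\to\mathbb D\phi^*T$ is an equivalence for every morphism $\phi\colon\bi\to\bj$ in $\Delta^N$.
\end{lemma}

\begin{proof}
Each $\Lambda^\bj_{b/}$ is a product of zigzags, and so is weakly contractible. Hence the colimit in \eqref{eq:D} may be taken over $\Lambda^\bj_{a/}$. This category is the colimit of its subcategories $\Sigma^\bj_{e/}$ with $e\in\Lambda^\bj_{a/}$, which shows that $\mathbb DT$ is cartesian.

For the second claim, the functor $\Sigma^\bi_{a/}\to\Sigma^\bj_{\phi(a)/}$ is induced by an active map. So we must show that $\colim\phi^*T\to\colim T$ is an equivalence when $\phi$ is active. We can treat one variable at a time, and by two-out-of-three we may take $\phi\colon[1]\to[j]$. The case $j=0$ holds as $\Sigma^1$ is weakly contractible.

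For $j>0$, let $J\subseteq\Sigma^j$ consist of the intervals $(0,b)$ and $(a,j)$. We have $T(0,j)\simeq T(0,b)\times_{T(a,b)}T(a,j)$, and by stability these squares are also pushouts. This says that $T$ is left Kan extended from $J$. Since $J$ consists of two chains running from $(0,j)$ to $(0,0)$ and to $(j,j)$, the functor $\Sigma^1\to J$ is cofinal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
For any $\fX$, the symmetric monoidal $\infty$-category $\Fun(Q(\fX),\Mod_R)$ is the limit of the $\Fun(\Sigma^\bj,\Mod_R)$ over the cells of $\fX$. If $T$ is cartesian, then by Lemma~\ref{lem:D} the internal Homs on the cells are compatible, so they assemble to the internal Hom $\mathbb DT$ on $Q(\fX)$. This is cartesian, has perfect values, and commutes with restriction along any $\fX'\to\fX$. By its universal property,
\[ \lim_{Q(\fX)^\op}(V\otimes T)^\vee\simeq\Hom(V\otimes T,R)\simeq\Hom(V,\mathbb DT). \]

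Let $T_k=T|_{Q_k\fB}$. Along \eqref{eq:susp} the functor $T_{k+1}$ restricts to $0\leftarrow T_k\to0$, so by \eqref{eq:D} its dual $\mathbb DT_{k+1}$ restricts to $0\leftarrow\mathbb DT_k[-1]\to0$. The functors $\mathbb DT_k[k]$ therefore define a theory $T^*$. The shift $[-1]$ arises here from the same limit as in the definition of $H$, so (i) follows by taking the limit over $k$. Parts (ii) and (iii) hold by construction.
\end{proof}

\subsection{Integration}\label{sec:int}

From now on, $d=0$ or $d\leq m-2$. Put $\fB^\xi_d=\Bord^\xi_{d,m}\langle d\rangle$. It has the same theories as $\Bord^\xi_{d,m}$, and comes with a symmetric monoidal functor to $\fB^\xi_0$. A functor $E\colon\cS^\fin_{/B}\to\Mod_\K$ is \emph{reduced} if $E(\emptyset)=0$, and we then write
\[ H_d(B;E)=H(\fB^\xi_d;E\circ|{-}|). \]

\begin{construction}[The fundamental class]
Take $B=BG$ and $d=0$, and consider the theory $Z_\K=C^*(-;\K)$. By Theorem~\ref{thm:local}, its dual is $Z_\K^*\simeq C^*(-;\ell)$ for a local system $\ell$ on $BG$. Proposition~\ref{prop:dual}(ii), applied to a point, identifies the fibre of $\ell$ with $\K$. Applied to a closed $m$-manifold $M$, it gives $C^*(M;\ell)\simeq C^*(M;\K)^\vee[-m]$, equivariantly for the automorphisms of $M$. Taking a reflection of $S^m$, we see that the non-trivial element of $\pi_0G=\mathbb Z/2$ acts on $\ell$ by $-1$. Thus $\ell=o$.

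Under Proposition~\ref{prop:dual}(i), the identity of $Z_\K^*$ is a point of $H(\fB_0;(Z_\K^*\otimes Z_\K)^\vee)$. Restricting it along the unit $\K\to Z_\K$ gives the \emph{fundamental class}
\[ \mu\in\Omega^\infty H_0\bigl(BG;C_*(-;o^\vee)\bigr). \]
Its value on the point is $1$. We also write $\mu$ for its restriction to any $\fB^\xi_d$.
\end{construction}

\begin{definition}
The functor $C_*(-;o^\vee)$ on $\cS^\fin_{/B}$ is left Kan extended from the full subcategory $B$ of points. For reduced $E$, we define \emph{integration} by pushing $\mu$ forward:
\[ {\textstyle\int}\colon\ \lim_{b\in B}o_b\otimes E(b)\simeq\Hom\bigl(C_*(-;o^\vee),E\bigr)\longrightarrow H_d(B;E). \]
This is natural in $E$ and $B$, and compatible with restriction from $\fB^\xi_0$ to $\fB^\xi_d$. We call $E$ \emph{integrable} if $\int$ is an equivalence for $d=0$ and for all $d\leq m-2$.
\end{definition}

\begin{theorem}\label{thm:int}
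For every $X\colon B\to\Art_S$, the functor $K\mapsto\cA(Z_X(K))$ is integrable.
\end{theorem}

We will reduce this to a linear statement, using the following closure properties.

\begin{lemma}\label{lem:closure}
Integrable functors are closed under limits, shifts and retracts. Moreover, if $f\colon B'\to B$ is a map of spaces and $E$ is integrable over $B'$, then the functor
\[ (f_*E)(K)=\lim_{y\in\Map_{/B}(K,B')}E(K,y) \]
is integrable over $B$.
\end{lemma}

\begin{proof}
Both sides of $\int$ preserve limits in $E$, which gives the first claim. By Construction~\ref{con:elements}, the functor $(Q_k\fB_d^{\xi f})^\op\to(Q_k\fB_d^\xi)^\op$ is a right fibration with fibres $\Map_{/B}(|\sigma|,B')$. A limit over its source can be computed by first taking limits over the fibres, so $H_d(B;f_*E)\simeq H_d(B';E)$. The sources of the two integration maps are identified in the same way, and the maps agree by naturality.
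\end{proof}

\begin{proposition}\label{prop:multi}
For $T\colon B\to\Perf_R$ and $p\geq1$, the functor $E(K)=(Z_T(K)^{\otimes p})^\vee$ is integrable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:local}, we have $Z_T^*\simeq Z_{T'}$ on $\fB^\xi_0$ for some $T'\colon B\to\Perf_R$. Proposition~\ref{prop:dual} then gives
\[ H_d(B;E)\simeq\Hom\bigl(Z_T^{\otimes(p-1)},Z_{T'}\bigr), \]
where the right-hand side is computed on $Q_\infty\fB^\xi_d$.

Let $\cC$ be the $\infty$-category of triples $(P,\ P',\ P^{\otimes(p-1)}\to P')$ with $P,P'\in\Perf_R$. The forgetful functor $\cC\to\Perf_R\times\Perf_R$ creates finite limits; this uses only the universal property of the limit in the variable $P'$. A theory valued in $\cC$ is therefore a pair of theories $U,U'$ valued in $\Perf_R$, together with a natural transformation $U^{\otimes(p-1)}\to U'$. Apply Theorem~\ref{thm:local} to $\cC$ and to $\Perf_R\times\Perf_R$, and take fibres over $(T,T'[i])$. For every integer $i$ we get
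\[ \Omega^\infty(H_d(B;E)[i])\simeq\lim_{b\in B}\Map_R\bigl(T_b^{\otimes(p-1)},T'_b[i]\bigr), \]
compatibly with restriction from $\fB^\xi_0$ to $\fB^\xi_d$ and along maps $B'\to B$.

It follows that $H_0(B;E)\to H_d(B;E)$ is an equivalence, and that $B'\mapsto H_0(B';E)$ takes colimits in $\cS_{/B}$ to limits. The source of $\int$ does so too, so we may assume that $d=0$ and that $B$ is a point. In that case the same formula shows that evaluation at the framed point is an equivalence $H_0(*;E)\to E(*)$. Its composite with $\int$ is the identity, because $\mu$ takes the value $1$ on the point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The Hodge filtration writes $\cA(Y)$, naturally in $Y\in\Art_S$, as the limit of a tower with layers $\Gamma(Y,\Lambda^p\mathbb L_{Y/S})[2-p]$ for $p\geq2$; see \cite[\S1.2]{PTVV} and \cite[\S\S B.11--B.12]{CHS}. In characteristic zero, $\Lambda^p$ is a natural retract of the $p$th tensor power. By Lemma~\ref{lem:closure}, it suffices to treat
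\[ E(K)=\Gamma\bigl(Z_X(K),\mathbb L_{Z_X(K)/S}^{\otimes p}\bigr). \]

Let $\mathcal J$ be the $\infty$-category of connective algebras $R$ with a map $\Spec R\to S$. For a quasicoherent sheaf $\mathcal G$ on an $S$-stack $Y$, we have naturally
\begin{equation}\label{eq:end}
\Gamma(Y,\mathcal G)\simeq\lim_{(R\to R')\in\Tw(\mathcal J)}\ \lim_{y\in Y(R)}\ y^*\mathcal G\otimes_RR'.
\end{equation}
Indeed, the left-hand side is a limit over the $\infty$-category $\mathcal J_Y$ of pairs $(R,y)$. The target projection $\Tw(\mathcal J_Y)\to\mathcal J_Y$ is coinitial, and $\Tw(\mathcal J_Y)\to\Tw(\mathcal J)$ is a right fibration with fibre $Y(R)$ over $R\to R'$.

Formula \eqref{eq:end} writes $E$ as a limit of functors indexed by the maps $R\to R'$; fix one such map. Let $f\colon B_R\to B$ be the map of spaces with fibres $X_b(R)$, so that $Z_X(K)(R)=\Map_{/B}(K,B_R)$. The tangent complexes of the $X_b$ define a functor $T_R\colon B_R\to\Perf_R$. Tangent complexes take finite limits of stacks to limits \cite[\S B.10]{CHS}, so
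\begin{equation}\label{eq:tangent}
y^*\mathbb T_{Z_X(K)/S}\simeq Z_{T_R}(K,y),
\end{equation}
naturally in $(K,y)$. The term of \eqref{eq:end} indexed by $R\to R'$ is thus $f_*$ of the functor in Proposition~\ref{prop:multi}, for the ring $R'$ and the local system $T_R\otimes_RR'$. We conclude by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Non-Degeneracy and the Classification}\label{sec:nondeg}

\begin{definition}
Let $X\colon B\to\Art_S$ and $\omega\in\Omega^\infty\lim_b(o_b\otimes\cA(X_b)[s])$. The \emph{AKSZ theory} of $(X,\omega)$ is the symmetric monoidal functor
\[ Z_{X,\omega}\colon\fB^\xi_d\longrightarrow\Span_m(\PSymp_{S,s}) \]
that lifts $Z_X$ and corresponds to $\int\omega$ under Lemma~\ref{lem:lifts}.
\end{definition}

\begin{proposition}\label{prop:nondeg}
The functor $Z_{X,\omega}$ factors through $\Lag_m^{S,s}$ if and only if $\omega_b$ is non-degenerate for every $b\in B$.
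\end{proposition}

\begin{proof}
We use the criterion of \cite[Proposition 2.8.2]{CHS}. Let $Y\colon\Sigma^\bj\to\PSymp_{S,s}$ be an iterated span, with all $j_i\leq1$, whose proper faces are non-degenerate. Then $Y$ is non-degenerate if and only if the forms induce an equivalence
\begin{equation}\label{eq:nd}
\mathbb T_{Y(\sigma)/S}\longrightarrow\lim_{a\in\Sigma^{\bj,\op}}\mathbb L_{Y(a)/S}[s]
\end{equation}
of sheaves pulled back to the apex $Y(\sigma)$. By induction on $\sum j_i$, our functor lands in $\Lag^{S,s}_m$ exactly when \eqref{eq:nd} is an equivalence for all such cells of $\fB_d^\xi$. This can be tested on $R$-points, for $R\in\mathcal J$.

By \eqref{eq:tangent} and Proposition~\ref{prop:dual}(i), the $2$-form underlying $\int\omega$ gives a morphism
\[ \theta_R\colon Z_{T_R}\longrightarrow Z_{T_R}^*[s] \]
of theories with tangential structure $B_R$. A cell with this structure is a cell $\sigma$ of $\fB^\xi_d$ together with an $R$-point $y$ of $Z_X(\sigma)$. By Proposition~\ref{prop:dual}(ii), the component of $\theta_R$ there is the pullback of \eqref{eq:nd} along $y$. So the condition is that every $\theta_R$ is an equivalence.

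Now $\theta_R$ is restricted from the case $d=0$. By Theorem~\ref{thm:local}, it comes from a map of local systems on $B_R$ that does not depend on $d$, and it is an equivalence if and only if that map is. We read off this map by taking $d=0$ and evaluating on points. At $y\in X_b(R)$, it is the pullback along $y$ of the map $\mathbb T_{X_b/S}\to\mathbb L_{X_b/S}[s]$ given by $\omega_b$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
Consider the square
\[\begin{tikzcd}
\{(X,\omega)\}\arrow{r}\arrow{d}&\Fun^\otimes\bigl(\fB^\xi_d,\Span_m(\PSymp_{S,s})\bigr)\arrow{d}\\
\Map(B,\Art_S^\simeq)\arrow{r}&\Fun^\otimes\bigl(\fB^\xi_d,\Span_m(\Art_S)\bigr),
\end{tikzcd}\]
where $\omega$ is allowed to be degenerate. The bottom map is an equivalence by Theorem~\ref{thm:local}. The maps on vertical fibres are equivalences by Lemma~\ref{lem:lifts} and Theorem~\ref{thm:int}. Hence the top map is an equivalence.

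Since $\Lag_m^{S,s}$ is a symmetric monoidal subobject of $\Span_m(\PSymp_{S,s})$, Proposition~\ref{prop:nondeg} shows that the top map restricts to an equivalence
\[ \Symp_{S,s}(\xi)\simeq\Fun^\otimes(\fB^\xi_d,\Lag_m^{S,s})\simeq\Fun^\otimes(\Bord^\xi_{d,m},\Omega^d\Lag_m^{S,s}). \]
By \cite[\S2.10]{CHS} we have $\Omega^d\Lag_m^{S,s}\simeq\Lag_{m-d}^{S,s-d}$, which proves Theorem~\ref{thmA}. The map for $d$ is the map for $0$ followed by restriction, so Theorem~\ref{thmB} follows.
\end{proof}

\begin{remark}\label{rmk:compare}
Let $\K\supseteq\mathbb R$ and $B=BSO(m)$, and let $(X,\omega)$ be a constant family. As in Lemma~\ref{lem:lifts}, the oriented cutting functor of \cite[Chapter 5]{CHS} is a point of $\Omega^\infty H_0(B;C_*(-;\K))$. Their theory is its image under the transformation $C_*(K;\K)\to\cA(X^K)[s]$ given by $c\mapsto\int_c\mathrm{ev}^*\omega$, which is the one determined by $\omega$ on points. By Proposition~\ref{prop:multi} with $p=1$, we have $\Omega^\infty H_0(B;C_*(-;\K))\simeq\Omega^\infty C^*(B;\K)$. This is the discrete set $\K$, detected on the positively oriented point. So their class is $\mu$, and their theory is $Z_{X,\omega}$.
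\end{remark}

\section{A Non-Extended Theory That Is Not AKSZ}\label{sec:counter}

Corners entered our argument through \eqref{eq:glue}. We end by showing that they are needed.

Let $W$ be a compact connected framed surface. The \emph{degree} of a boundary circle, with its boundary orientation, is the winding number of the outward normal with respect to the framing. The degrees add up to $\chi(W)$ by the Poincar\'e--Hopf theorem, and gluing matches a circle of degree $r$ with one of degree $-r$.

Let $\widehat W$ be obtained by capping off all boundary circles of degree $-1$, and put $w(W)=\chi(\widehat W)$. The remaining degrees add up to $w(W)$, which has three consequences:
\begin{enumerate}[(a)]
\item $w(W)\leq1$, as $\widehat W$ cannot be a sphere.
\item If some degree is different from $\pm1$, then $w(W)\leq0$, as $\widehat W$ cannot be a disc.
\item If some degree is $1$, then $w(W)\neq0$. Otherwise $\widehat W$ would be an annulus with a remaining circle of degree $-1$.
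\end{enumerate}
Call a compact framed surface \emph{small} if $w\geq0$ on each of its components.

\begin{lemma}\label{lem:small}
Let $W'$ be obtained from $W$ by gluing two boundary circles. Then $W'$ is small if and only if $W$ is.
\end{lemma}

\begin{proof}
Let the degrees be $\pm r$, and discard the components that are not involved.

Suppose $r\neq\pm1$. If $W$ is connected, then $w(W')=w(W)$. Otherwise $W=W_1\amalg W_2$ and $w(W')=w(W_1)+w(W_2)$, where both terms are at most $0$ by (b).

Suppose $r=1$, and let $W_1$ be the component containing the circle of degree $1$. By (a) and (c), either $w(W_1)=1$ or $w(W_1)<0$. If $W$ is connected, then $w(W')=w(W_1)-1$, and the claim follows. Otherwise $w(W')=w(W_1)+w(W_2)-1$. This equals $w(W_2)$ if $w(W_1)=1$, and is negative by (a) if $w(W_1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The unit $S$, its identity, and the Lagrangian correspondence $S\leftarrow\emptyset\to S$ form a symmetric monoidal subcategory of $\Lag_1^{S,s-1}$. None of them has non-trivial automorphisms, so this is the ordinary one-object category given by the multiplicative monoid $\{1,0\}$. Send each closed framed $1$-manifold to $S$, each small bordism to the identity, and every other bordism to the empty correspondence. Cylinders are small, so by Lemma~\ref{lem:small} this defines a symmetric monoidal functor on the homotopy category of $\Bord^{\mathrm{fr}}_{1,2}$, and hence on $\Bord^{\mathrm{fr}}_{1,2}$ itself.

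The disc is small, so its stack of fields is $S$. An AKSZ theory with this property has $X=S$, and takes every surface to $S$. But a surface of genus $2$ with one boundary circle admits a framing and has $w=-3$, so our theory takes it to $\emptyset$. By Theorem~\ref{thmA}, the theory cannot extend to $\Bord^{\mathrm{fr}}_{0,2}$.
\end{proof}

\begin{thebibliography}{PTVV13}

\bibitem[AKSZ97]{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Internat. J. Modern Phys. A \textbf{12} (1997).

\bibitem[AF15]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015).

\bibitem[Cal15]{Cal} D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. \textbf{643} (2015).

\bibitem[CHS25]{CHS} D.~Calaque, R.~Haugseng and C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, Mem. Amer. Math. Soc. \textbf{308} (2025), no.~1555; arXiv:2108.02473.

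\bibitem[CS19]{CS} D.~Calaque and C.~Scheimbauer, \emph{A note on the $(\infty,n)$-category of cobordisms}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[CDH+20]{CDH} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[EK71]{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971).

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[GP21]{GP} D.~Grady and D.~Pavlov, \emph{The geometric cobordism hypothesis}, arXiv:2111.01095.

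\bibitem[HNP19]{HNP} Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{Quillen cohomology of $(\infty,2)$-categories}, High. Struct. \textbf{3} (2019).

\bibitem[Hau18]{Hau18} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. \textbf{289} (2018).

\bibitem[Hau21]{Hau21} R.~Haugseng, \emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1901.08264.

\bibitem[HN26]{HN} R.~Haugseng and T.~Nikolaus, \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories}, arXiv:2611.01994.

\bibitem[Hei26]{Hei} H.~Heine, \emph{Stable homotopy theory of higher categories with adjoints}, arXiv:2610.35861.

\bibitem[KS77]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem[Kis64]{Kis} J.~Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. \textbf{80} (1964).

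\bibitem[Lur09]{Lur} J.~Lurie, \emph{On the classification of topological field theories}, Current developments in mathematics, 2008, Int. Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MM25]{MM} S.~Marx and R.~Mehta, \emph{Coherent span-valued 2D TQFTs}, arXiv:2512.24887.

\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem[PTVV13]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013).

\bibitem[SP17]{SP} C.~Schommer-Pries, \emph{Invertible topological field theories}, arXiv:1712.08029.

\bibitem[Tom26]{Tom} N.~Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, arXiv:2601.04064.

\end{thebibliography}

\end{document}
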